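\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{A short proof that inductive elements generate the path chains of a digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The chain modules $\Omega_n(G;R)$ of path homology are defined by linear conditions and come with no preferred generators. Burfitt and Cutler introduced \emph{inductive elements}, built from chains in the two preceding dimensions, and proved that they generate $\Omega_n(G;\Z_p)$ for all $n$ and $\Omega_n(G;\Z)$ for $n\leq3$.

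We give a short, self-contained proof which treats these cases together. Its key step is to choose a labelled multigraph with as few edges as possible. The hyperedges previously used at odd primes are not needed, and neither is the restriction on $n$. In fact, inductive elements contain a basis of $\Omega_n(G;R)$ for every $n$ when $R$ is $\Z$ or any field.
\end{abstract}

\section{Introduction}

Path homology is a homology theory for digraphs due to Grigor'yan, Lin, Muranov and Yau \cite{GLMY}. Its chain module $\Omega_n(G;R)$ consists of those combinations of directed paths of length $n$ whose boundary is again a combination of directed paths. A single path seldom has this property, so finding generators is a problem that precedes any computation of homology.

Vertices and edges give bases in dimensions $0$ and $1$, and double edges, triangles and squares generate in dimension $2$. Over a field, Grigor'yan \cite{Gri} described a basis of $\Omega_3$ for digraphs without double edges or multisquares, and Li and Shen \cite{LS} removed both hypotheses. Fu and Ivanov \cite{FI} found bases in all dimensions for digraphs without multisquares.

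For arbitrary digraphs, Burfitt and Cutler \cite{BC} defined \emph{inductive elements}. Such an element is obtained by appending a vertex to a sum of inductive elements of one dimension less, and the cancellations among their faces are recorded by a strongly connected \emph{face multihypergraph}. The main result of \cite{BC} is that these elements generate $\Omega_n(G;\Z_p)$ for all $n$, and $\Omega_n(G;\Z)$ for $n\leq 3$, with the corresponding consequences for bases over fields. The later paper \cite{BC2} works with multigraphs alone. It covers characteristic $2$, and characteristic $0$ for $n\leq3$, and postpones odd characteristic because of the added complexity. We prove the following, writing $\Z_k=\Z/k\Z$.

\begin{theorem}[Corollaries~\ref{cor:main} and~\ref{cor:rings}]\label{thm:intro}
Let $G$ be any digraph, $n\geq0$, and $R$ a commutative ring with unit. Consider the $n$-dimensional inductive elements whose construction uses only face multigraphs.
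\begin{enumerate}
\item They generate $\Omega_n(G;R)$ if $R=\Z$ or $R=\Z_k$ with $k\geq2$.
\item They contain a basis of $\Omega_n(G;R)$ if $R$ is additively torsion free or has prime characteristic. This includes $\Z$ and every field.
\item They generate $\Omega_n(G;R)$ for every $R$ if $n\leq3$.
\end{enumerate}
\end{theorem}

This contains Theorems 1.1 and 1.2 and Corollaries 1.3, 5.2 and 5.3 of \cite{BC}. The inductive step behind them, \cite[Theorem 5.1]{BC}, is also recovered, from Theorem~\ref{thm:step}. With the definitions of \cite{BC}, which we use throughout, parts (1) and (3) answer the first two open questions in the introduction of \cite{BC2}.

We keep the plan of \cite{BC}: remove the last vertex of a chain, expand what remains, and match up cancelling faces. There the matching comes from expanding the faces in a basis. This leads to hyperedges at odd primes, and it stops the integral induction once a basis of inductive elements is no longer known. Two changes simplify the argument.

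First, we construct the expansions and the matching together, by minimising the number of edges (Lemma~\ref{lem:pairing}). This works for any generating set of any abelian group. Generation then passes directly from one dimension to the next, with no bases, no cases according to the coefficients, and no classification of $\Omega_2$. Second, we split a chain into minimal parts before forming any multigraph, which makes strong connectedness automatic. Splitting into minimal parts is a familiar device. It goes back at least to Graver \cite{Gra}, and was applied to path chains by Huang and Yau \cite{HY} and Grigor'yan \cite{Gri}.

The proof of part (1) consists of Lemmas~\ref{lem:equations}, \ref{lem:recursion} and~\ref{lem:pairing}, Proposition~\ref{prop:minimal}, and the first paragraph of the proof of Theorem~\ref{thm:step}. It uses no outside results. For completeness, the last section gives a brief verification of the remaining theorem in the introduction of \cite{BC}.

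\begin{theorem}[{\cite[Theorem 1.4]{BC}}; Example~\ref{ex:euler}]\label{thm:euler}
For each $t\geq2$ there is a finite digraph $\mathbb{E}_t$ such that, for a field $K$, the dimension of $\Omega_4(\mathbb{E}_t;K)$ is $1$ if the characteristic of $K$ divides $t$ and $0$ otherwise, while $\dim\Omega_n(\mathbb{E}_t;K)$ is independent of $K$ for $n\neq4$.
\end{theorem}

\section{Background}

Throughout, $R$ is a nonzero commutative ring with unit and $G$ is a digraph without loops, possibly infinite. We write $u\to v$ when $(u,v)$ is an edge, and call $(u,v)$ a \emph{gap} when $u\neq v$ and $u\not\to v$.

Consider the free $R$-module on symbols $e_{v_0,\dots,v_n}$ indexed by sequences of vertices, modulo those symbols in which two consecutive vertices agree. It carries the differential
\[
\partial e_{v_0,\dots,v_n}=\sum_{i=0}^n(-1)^ie_{v_0,\dots,\hat v_i,\dots,v_n}.
\]
The path $e_{v_0,\dots,v_n}$ is \emph{allowed} if $v_0\to v_1\to\cdots\to v_n$. Let $\A_n$ be the span of the allowed $n$-paths, with $\A_{-1}=0$. The module of \emph{path chains} is
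\[
\Omega_n=\Omega_n(G;R)=\{x\in\A_n\mid\partial x\in\A_{n-1}\},\qquad \Omega_{-1}=0.
\]
We use the following standard description; compare \cite[Lemma 4.1]{GLMY} and \cite[Lemma 3.1]{BC}.

\begin{lemma}\label{lem:equations}
Let $x=\sum\alpha_{v_0,\dots,v_n}e_{v_0,\dots,v_n}\in\A_n$, where $\alpha$ vanishes on sequences that are not allowed. Then $x\in\Omega_n$ if and only if
\begin{equation}\label{eq:gap}
\sum_w\alpha_{v_0,\dots,v_{i-1},w,v_{i+1},\dots,v_n}=0
\end{equation}
for all $0<i<n$ and all $v_0,\dots,v_{i-1},v_{i+1},\dots,v_n$ such that $(v_{i-1},v_{i+1})$ is a gap.
\end{lemma}

\begin{proof}
Deleting $v_i$ from an allowed path gives zero or an allowed path, unless $0<i<n$ and $(v_{i-1},v_{i+1})$ is a gap. In that case the result has exactly one gap between consecutive vertices, and its position determines $i$. So the sums \eqref{eq:gap} are, up to sign, the coefficients in $\partial x$ of the non-allowed paths that can occur.
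\end{proof}

\section{Structure maps on path chains}

Let $\Omega_n^{a,v}$ consist of the path chains all of whose paths run from $a$ to $v$. The paths in any one equation \eqref{eq:gap} share their endpoints, so
\begin{equation}\label{eq:bigrading}
\Omega_n=\bigoplus_{a,v}\Omega_n^{a,v}.
\end{equation}
A nonzero element of $\Omega_n^{a,v}$ is called \emph{connected}, with \emph{tail} $a$ and \emph{head} $v$.

For a vertex $u$, the linear map $\delta_u\colon\A_n\to\A_{n-1}$ sends $e_{v_0,\dots,v_n}$ to $e_{v_0,\dots,v_{n-1}}$ if $v_{n-1}=u$, and to $0$ otherwise. It is zero on $\A_0$. If every path of $y\in\A_{n-1}$ ends at an in-neighbour of $v$, the \emph{extension} $[y]^v\in\A_n$ is obtained by appending $v$ to each path. For $n\geq1$ put
\[
N^{a,v}=\bigoplus_{w\,:\,w\to v}\Omega_{n-1}^{a,w},\qquad
L^{a,v}=\{y\in N^{a,v}\mid\delta_uy=0\text{ whenever $(u,v)$ is a gap}\}.
\]

\begin{lemma}\label{lem:recursion}
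For $n\geq1$, the map $y\mapsto[y]^v$ is an isomorphism $L^{a,v}\to\Omega_n^{a,v}$. Moreover, $\delta_u\Omega_n\subseteq\Omega_{n-1}$ for every $u$.
\end{lemma}

\begin{proof}
A combination of allowed $n$-paths from $a$ to $v$ equals $[y]^v$ for a unique combination $y$ of allowed paths from $a$ to in-neighbours of $v$. The equations \eqref{eq:gap} for $[y]^v$ with $i<n-1$ say that $y\in\Omega_{n-1}$, that is, $y\in N^{a,v}$. Those with $i=n-1$ say that $\delta_uy=0$ for each gap $(u,v)$. This proves the first claim. The second follows because $\delta_u[y]^v$ is the component of $y$ in $\Omega_{n-1}^{a,u}$.
\end{proof}

\section{Extensions over face multigraphs}

Throughout this section $n\geq1$. We treat what \cite{BC} calls the \emph{upper} constructions. The \emph{lower} ones are the upper constructions for the digraph with all edges reversed, so every result below holds for them too.

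\subsection{Face multigraphs and mutations}

We recall the notions of \cite[Section 4]{BC}. A finite sequence in an abelian group is \emph{zero-sum free} if no nonempty subsequence has sum zero.

\begin{definition}
Let $x_1,\dots,x_m\in\Omega_{n-1}$ be connected elements, not necessarily distinct, with $x_i\neq-x_j$ for $i\neq j$. A \emph{face multigraph} on $x_1,\dots,x_m$ has vertex set $\{1,\dots,m\}$ and consists of the following data.
\begin{enumerate}
\item For each $i$ and each vertex $u$ of $G$, a zero-sum free sequence in $\Omega_{n-2}$ with sum $\delta_ux_i$. Its terms are the \emph{$u$-pieces} of $i$. There are none if $\delta_ux_i=0$.
\item A set of \emph{edges}. Each pairs a $u$-piece $s$ of some $i$ with a $u$-piece $-s$ of some $j\neq i$, for the same $u$, and joins $i$ to $j$.
\end{enumerate}
A \emph{face multihypergraph} may also have \emph{hyperedges}. Each consists of three or more equal $u$-pieces with sum zero, not all belonging to the same $i$. In either case no piece may be used twice.

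The structure is \emph{$v$-complete} if the head of each $x_i$ is an in-neighbour of $v$, and a $u$-piece lies in an edge or hyperedge exactly when $(u,v)$ is a gap.
\end{definition}

A \emph{mutation} turns one face multihypergraph into another by regrouping $u$-pieces that are already in use, for a single $u$. It may exchange ends between two edges, exchange members between two hyperedges of equal size, or trade two hyperedges of size $t$ for $t$ edges running between them, or conversely. A face multihypergraph is \emph{strongly connected} if it is connected and stays so under every sequence of mutations. All we need about mutations is that they change neither the $x_i$ nor the set of pieces in use, and therefore preserve $v$-completeness.

\subsection{Existence of strongly connected face multigraphs}

The next lemma is the key step.

\begin{lemma}\label{lem:pairing}
Let $A$ be an abelian group generated by a subset $S=-S$, and let $y_1,\dots,y_m\in A$ have sum zero. Then there is a finite loopless multigraph on $\{1,\dots,m\}$, each edge having a label $s\in S$ at one end and $-s$ at the other, such that for every $i$
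\begin{enumerate}
\item[(a)] the labels at $i$ have sum $y_i$, and
\item[(b)] the labels at $i$ form a zero-sum free sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $i<m$, write $y_i$ as a sum of elements of $S$, and for each term $s$ join $i$ to $m$ by an edge labelled $s$ at $i$. This labelled multigraph satisfies (a). Among all loopless ones satisfying (a), choose one with the fewest edges.

Suppose that a nonempty set of edges at $i$ has labels at $i$ summing to zero, and let $j$ be the other endpoint of one of them. Detach these edges from $i$ and attach them to $j$ instead, keeping their labels. The sum at each vertex is unchanged, and at least one edge has become a loop. A loop contributes $s-s=0$, so we may delete all loops. The result satisfies (a) and has fewer edges, a contradiction. Hence (b) holds.
\end{proof}

Fix vertices $a$ and $v$. A nonempty sequence $x_1,\dots,x_m$ of connected elements of $N^{a,v}$ is \emph{minimal} if its sum lies in $L^{a,v}$ and no nonempty proper subsequence has its sum in $L^{a,v}$.

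\begin{proposition}\label{prop:minimal}
Let $\E'$ generate $\Omega_{n-2}$ as an abelian group. Every minimal sequence $x_1,\dots,x_m$ with nonzero sum carries a strongly connected $v$-complete face multigraph whose pieces lie in $\pm\E'$.
\end{proposition}

\begin{proof}
If $x_i=-x_j$ with $i\neq j$, minimality forces $m=2$ and the sum is zero. So this does not occur. If $(u,v)$ is a gap, the elements $\delta_ux_1,\dots,\delta_ux_m\in\Omega_{n-2}$ have sum zero, and Lemma~\ref{lem:pairing} with $S=\pm\E'$ provides the $u$-pieces together with edges that use all of them. For any other $u$, take as $u$-pieces the terms of a shortest expression of $\delta_ux_i$ as a sum of elements of $\pm\E'$, and add no edges. A shortest expression is zero-sum free, so we have a $v$-complete face multigraph.

Now let $C$ be a connected component of any $v$-complete face multihypergraph on $x_1,\dots,x_m$. For each gap $(u,v)$, the $u$-pieces of the vertices in $C$ are partitioned into edges and hyperedges, each with sum zero. Thus $\sum_{i\in C}x_i\in L^{a,v}$, and minimality gives $C=\{1,\dots,m\}$. This applies to our multigraph and to everything obtained from it by mutations.
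\end{proof}

\section{Inductive elements, generating sets and bases}

\subsection{The inductive step}

\begin{definition}\label{def:inductive}
Let $n\geq1$, and let $\E\subseteq\Omega_{n-1}$ and $\E'\subseteq\Omega_{n-2}$ be sets of connected elements. A connected element $x\in\Omega_n$ with head $v$ is \emph{$(\E,\E')$-inductive} if $x=[x_1+\cdots+x_m]^v$, where $x_1,\dots,x_m\in\pm\E$ carry a strongly connected $v$-complete face multigraph with pieces in $\pm\E'$.
\end{definition}

Definition 5.1 of \cite{BC} is more permissive: it also admits face multihypergraphs, and only asks that $x$ have a single head. Our inductive elements are therefore among those of \cite{BC}, and the results below hold a fortiori for the larger class.

\begin{theorem}\label{thm:step}
Let $n\geq1$, and let $\E$ and $\E'$ be sets of connected elements which generate $\Omega_{n-1}$ and $\Omega_{n-2}$ as abelian groups. Then the $(\E,\E')$-inductive elements generate $\Omega_n$ as an abelian group. If $R=\Z$ and $\E$ is a basis, they contain a basis of $\Omega_n$.
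\end{theorem}

\begin{proof}
By \eqref{eq:bigrading} and Lemma~\ref{lem:recursion}, we may fix $a,v$ and work in $L=L^{a,v}$. The set $B=\E\cap N^{a,v}$ generates $N^{a,v}$, again by \eqref{eq:bigrading}. Write a nonzero $y\in L$ as the sum of a sequence in $\pm B$. If this sequence is not minimal, it splits into two shorter ones with sums in $L$, since $L$ is a group. Repeating this, we partition it into minimal sequences. Discard those with sum zero. By Proposition~\ref{prop:minimal}, the sum of each remaining one extends to an $(\E,\E')$-inductive element, and these elements add up to $[y]^v$. This proves the first claim.

For the second, we add a tie-break to the usual proof that subgroups of free abelian groups are free. Well-order the basis $B$, and say that a nonzero element of $L$ is \emph{led} by the largest member of $B$ occurring in it. For each $b$ that leads some element of $L$, choose $y_b\in L$ led by $b$ with the least possible positive coefficient $c_b$ of $b$. Subject to this, make the sum of the absolute values of its coefficients least. By division with remainder, $c_b$ divides the coefficient of $b$ in every element of $L$ led by $b$. Successively removing leading terms shows that the $y_b$ span $L$, and they are independent because they are led by distinct elements.

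Write $y_b$ as the sum of a sequence in $\pm B$ without cancellation. Suppose that this sequence splits into two nonempty parts with sums in $L$. The coefficients of $b$ in the two sums are non-negative multiples of $c_b$ which add up to $c_b$. So one sum is led by $b$ with coefficient $c_b$ and has fewer terms than $y_b$, contrary to our choice. The sequence is therefore minimal, and $[y_b]^v$ is $(\E,\E')$-inductive by Proposition~\ref{prop:minimal}.
\end{proof}

\subsection{Inductive elements}

Following \cite[Definition 5.2]{BC}, let $I_{-1}=\emptyset$, let $I_0$ consist of the elements $\pm e_v$, and for $n\geq1$ let $I_n$ be the set of $(I_{n-1},I_{n-2})$-inductive elements. The members of $I_n$ are the \emph{$n$-dimensional inductive elements}.

\begin{corollary}\label{cor:main}
If $R=\Z$ or $R=\Z_k$, then $I_n$ generates $\Omega_n(G;R)$ for all $n\geq0$. If $R=\Z$, or $R=\Z_p$ with $p$ prime, then $I_n$ contains a basis.
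\end{corollary}

\begin{proof}
For these rings $I_{-1}$ and $I_0$ generate $\Omega_{-1}$ and $\Omega_0$ as abelian groups, so the first claim follows from Theorem~\ref{thm:step} by induction. Over $\Z_p$, every spanning set contains a basis. Over $\Z$, the set $I_0$ contains a basis, and we argue by induction, taking for $\E$ a basis contained in $I_{n-1}$ and $\E'=I_{n-2}$.
\end{proof}

To pass to other coefficients, let $R_0$ be the image of $\Z$ in $R$.

\begin{lemma}\label{lem:coefficients}
If $R$ is additively torsion free or has prime characteristic, the natural map $\Omega_n(G;R_0)\otimes_{R_0}R\to\Omega_n(G;R)$ is an isomorphism. If $n\leq3$, the natural map $\Omega_n(G;\Z)\otimes R\to\Omega_n(G;R)$ is an isomorphism for every $R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:equations}, $\Omega_n$ is the kernel of a map of free modules given by an integer matrix independent of $R$. In the first case $R$ is flat over $R_0$, so tensoring preserves this kernel.

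If $n\leq3$, each allowed path occurs in at most one equation \eqref{eq:gap} with $i=1$ and at most one with $i=2$. Form a directed multigraph whose nodes are the equations and one extra node $*$. Each allowed path gives an arc from its first equation to its second, with $*$ replacing any missing equation. The equations say that the coefficients define a finitely supported flow conserved at every node other than $*$, and hence also at $*$. Over any ring, such flows have as a basis the fundamental cycles of a fixed spanning forest.
\end{proof}

In particular, the first statement carries the integral basis of Theorem~\ref{thm:step} to a basis over any field of characteristic $0$, which gives the last assertion of \cite[Theorem 5.1]{BC}.

\begin{corollary}\label{cor:rings}
If $R$ is additively torsion free or has prime characteristic, then $I_n$ contains a basis of $\Omega_n(G;R)$ for all $n\geq0$. If $n\leq3$, then $I_n$ generates $\Omega_n(G;R)$ for every $R$.
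\end{corollary}

\begin{proof}
The definition of inductive elements involves only addition of chains, so an element that is inductive over $R_0$ is inductive over $R$. Apply Corollary~\ref{cor:main} to $R_0$, and then Lemma~\ref{lem:coefficients}. For the second claim, note that integral chains map into $\Omega_n(G;R_0)$.
\end{proof}

\section{An example}

We finish by proving Theorem~\ref{thm:euler}. The digraph and its $3$-chains are those of \cite[Example 6.2]{BC}, with the vertices renamed.

\begin{example}\label{ex:euler}
Let $t\geq2$, with indices $i$ taken modulo $t$. The vertices of $\mathbb{E}_t$ lie on five levels,
\[
\{T\},\quad\{a_1,a_2,u_i\},\quad\{z,p_i,q_i,c_i\},\quad\{w_i\},\quad\{H\},
\]
and its edges are
\begin{gather*}
T\to a_1,a_2,u_i,c_i;\qquad a_1\to z,p_i;\qquad a_2\to z,q_i;\qquad u_i\to p_i,q_i,c_i;\\
z,p_{i-1},q_i,c_{i-1},c_i\to w_i;\qquad p_i,q_i,w_i\to H.
\end{gather*}
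Every edge raises the level, so $\Omega_n=0$ for $n\geq5$ and $\Omega_4=\Omega_4^{T,H}$. For $n\leq3$, the dimension of $\Omega_n(\mathbb{E}_t;K)$ is independent of the field $K$ by Lemma~\ref{lem:coefficients}.

The $3$-paths from $T$ to $w_i$ correspond, by their middle edges, to the eight edges of the zigzag
\[
c_{i-1}\leftarrow u_{i-1}\to p_{i-1}\leftarrow a_1\to z\leftarrow a_2\to q_i\leftarrow u_i\to c_i.
\]
There is one nontrivial equation \eqref{eq:gap} for each interior vertex of the zigzag, and together they say that the eight coefficients alternate in sign. Hence $\Omega_3^{T,w_i}$ is freely generated by
\[
x_i=[-C_{i-1}+P_{i-1}+Z+Q_i+C_i]^{w_i},
\]
where
\begin{align*}
C_i&=e_{T,u_i,c_i}, & P_i&=e_{T,u_i,p_i}-e_{T,a_1,p_i},\\
Z&=e_{T,a_1,z}-e_{T,a_2,z}, & Q_i&=e_{T,a_2,q_i}-e_{T,u_i,q_i}.
\end{align*}
So $N^{T,H}$ consists of the elements $y=\sum\lambda_ix_i$. On the middle level, the vertices forming a gap with $H$ are $z$ and the $c_i$, and
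\[
\delta_{c_i}y=(\lambda_i-\lambda_{i+1})C_i,\qquad\delta_zy=(\lambda_1+\cdots+\lambda_t)Z.
\]
Lemma~\ref{lem:recursion} now gives
\[
\Omega_4(\mathbb{E}_t;R)\cong\{\lambda\in R\mid t\lambda=0\},
\]
which proves Theorem~\ref{thm:euler}.

The example also shows how hyperedges are avoided. For $R=\Z_t$ with $t$ an odd prime, \cite{BC} joins the $t$ faces $\delta_zx_i=Z$ by one hyperedge. Instead, we may write $\delta_zx_t$ as the sum of $t-1$ copies of $-Z$. This sequence is zero-sum free, and ordinary edges pair its terms with the other $t-1$ faces.

Finally, some hypothesis on $R$ is needed in Corollary~\ref{cor:rings} once $n\geq4$. For $R=\Z\times\Z_2$ we have $\Omega_4(\mathbb{E}_2;R)\neq0$. But inductive elements have coefficients in $R_0\cong\Z$, and $\Omega_4(\mathbb{E}_2;\Z)=0$.
\end{example}

\end{document}
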